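\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Condensers with touching plates: a short existence proof]{Minimum energy problems for a condenser with touching plates: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dragnev, Hardin, Saff and Zorii that the minimum $\alpha$-Green energy problem, with an external field and with or without a constraint, is uniquely solvable on a relatively closed set of finite $\alpha$-Green capacity. The set may touch the boundary of the domain in any manner. The proof rests on one application of the Cauchy--Schwarz inequality to swept measures. It needs neither equilibrium measures nor the perfectness of the $\alpha$-Green kernel, which is recovered as a by-product. We also deduce the corresponding result for the $\alpha$-Riesz energy of a condenser.
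\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a domain in $\R^n$, $n\geqslant3$, let $g$ be its Green kernel associated with the Riesz kernel $|x-y|^{\alpha-n}$, $0<\alpha\leqslant2$, and let $F$ be closed in $D$. This paper concerns the main existence theorem of Dragnev, Hardin, Saff and Zorii \cite[Theorem~5.2]{DHSZ}: \emph{if $F$ has finite $g$-capacity, then the weighted $g$-energy has a unique minimizer among the probability measures on $F$, with or without an upper constraint.} The obstacle is that charge may escape to the set where $F$ touches $\R^n\setminus D$, and there the Green energy does not control the Riesz energy.

In \cite{DHSZ} this obstacle is overcome by a strong completeness theorem for $g$. For $\alpha=2$ that theorem is taken from \cite{E}. For $\alpha<2$ it is derived from a completeness theorem for signed measures by a Kelvin transformation, and only one point of contact is allowed. Fuglede and Zorii \cite[Theorems~4.9, 4.11]{FZ} later developed the potential theory of $g$ and showed that $g$ is perfect, which removes this restriction. The shortest earlier proof known to us combines their result with the argument of \cite[Theorems~2.2, 3.1]{Z10}, also followed in \cite[Section~12]{DHSZ}. One constructs equilibrium measures of the sets $F\setminus K$, $K$ compact, and shows that they tend strongly to zero. One deduces that the class of unit measures is strongly complete, and finally checks that minimizing sequences are Cauchy.

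We replace this chain, including the perfectness theorem, by a single estimate (Lemma~\ref{tail}): a fixed measure is almost orthogonal to all measures lying outside a large compact subset of $D$. It follows that averaging two unit charges, one much farther out than the other, halves the energy. On a set of finite capacity this forbids any escape of charge, and the minimizer is simply a vague limit of a minimizing sequence. Only classical properties of the Riesz kernel on $\R^n$ are quoted, and everything needed about $g$ is proved. Maximum principles for $g$, continuity of Green potentials and regularity of boundary points play no role.

What we offer as new is the proof; the existence and perfectness statements are essentially known from the papers above. The treatment of balayage as a projection, and its strong convergence along monotone sequences of sets, go back to Cartan \cite{C}. Sweeping onto the complements of an exhaustion is a standard way to produce compactly supported potentials. It is familiar from the theory of Dirichlet spaces \cite{BD} and, to our knowledge, also underlies the perfectness proof in \cite{FZ}. The saving here comes from using only the norms of the swept measures, and no pointwise property of their potentials.

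Section~\ref{basic} lists the facts we quote. The plan of the remaining sections follows the statement of the problems in Section~\ref{problems}.

\section{Basic notions. Known results}\label{basic}

\subsection{Measures, energies, capacities.}
Let $X\subset\R^n$ be open and let $\kappa:X\times X\to[0,\infty]$ be a \emph{kernel}, that is, a symmetric lower semicontinuous (l.s.c.) function. For Radon measures on $X$ write
\[\langle v,\mu\rangle:=\int v\,d\mu,\qquad U_\kappa^\mu(x):=\int\kappa(x,y)\,d\mu(y),\qquad E_\kappa(\mu,\nu):=\int\kappa\,d(\mu\otimes\nu),\]
and $E_\kappa(\mu)=\|\mu\|_\kappa^2:=E_\kappa(\mu,\mu)$. Let $\E_\kappa$ consist of the signed measures with $E_\kappa(|\mu|)<\infty$. For a Borel set $B$, let $\E_\kappa(B)$ consist of those concentrated on $B$. A superscript $+$ selects the positive measures, and $\E_\kappa^+(B,1)$ denotes the probability measures in $\E_\kappa(B)$. The \emph{capacity} $C_\kappa(B)$ is given by
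\[1/C_\kappa(B)=w_\kappa(B):=\inf\bigl\{E_\kappa(\mu):\ \mu\in\E_\kappa^+(B,1)\bigr\},\qquad\inf\varnothing:=\infty.\]
Convergence in $\|\cdot\|_\kappa$ is called \emph{strong}, and convergence on all functions from $C_c(X)$ is called \emph{vague}. On positive measures $E_\kappa(\cdot)$ is vaguely l.s.c., and so is $\langle v,\cdot\rangle$ for every l.s.c.\ $v\geqslant0$.

\subsection{The $\alpha$-Riesz kernel. Balayage.}
Fix $n\geqslant3$ and $0<\alpha\leqslant2$. The index $\alpha$ refers to the kernel $|x-y|^{\alpha-n}$ on $\R^n$. We use three classical facts.\footnote{For (R1) see \cite[Theorems~1.15, 1.18]{L} and \cite[Section~2.2 and the beginning of Section~3]{FZ}. For (R2) see \cite[Lemma~1.1]{L}; the density of $\psi$ is a multiple of $(-\Delta)^{\alpha/2}\varphi$, which is bounded and integrable. For (R3) see \cite[Chapter~IV, Section~5]{L} or \cite[Theorems~3.6, 3.8, 3.11]{FZ}.}

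\begin{itemize}
\item[(R1)] $E_\alpha(\cdot,\cdot)$ is a scalar product on $\E_\alpha$. A strong Cauchy sequence in $\E_\alpha^+$ converges strongly and vaguely to an element of $\E_\alpha^+$. If a strongly bounded sequence $\mu_k\in\E_\alpha^+$ converges vaguely to $\mu$, then $E_\alpha(\nu,\mu_k)\to E_\alpha(\nu,\mu)$ for all $\nu\in\E_\alpha$.
\item[(R2)] Every $\varphi\in C_c^\infty(\R^n)$ equals $U_\alpha^\psi$ for some $\psi\in\E_\alpha$.
\item[(R3)] Let $Q\subsetneq\R^n$ be closed, with $C_\alpha(Q)>0$, and let each of the positive measures $\mu,\nu$ be bounded or of finite energy. The \emph{balayage} $\mu^Q$ is a positive measure on $Q$, depending linearly on $\mu$. One has $U_\alpha^{\mu^Q}\leqslant U_\alpha^\mu$, with equality on $Q$ outside a set of capacity zero, and
\[\mu^Q(\R^n)\leqslant\mu(\R^n),\qquad E_\alpha(\mu^Q,\nu)=E_\alpha(\mu,\nu^Q).\]
\end{itemize}

Extend balayage to signed measures by linearity. Measures of finite energy do not charge Borel sets of capacity zero, so (R3) shows that
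\begin{equation}\label{proj}
\mu^Q\text{ is the orthogonal projection of }\mu\in\E_\alpha\text{ onto the subspace }\E_\alpha(Q).
\end{equation}

\subsection{The $\alpha$-Green kernel.}
Let $D\ne\varnothing$ be an open set, not necessarily connected, whose complement $D^c$ has $C_\alpha(D^c)>0$. Write $\mu':=\mu^{D^c}$, and let $\varepsilon_y$ be the unit mass at $y$. The \emph{$\alpha$-Green kernel} of $D$ is
\[g(x,y):=|x-y|^{\alpha-n}-h(x,y),\qquad h(x,y):=U_\alpha^{\varepsilon_y'}(x),\qquad x,y\in D.\]
We recall why it is a kernel and how it is related to the Riesz energy (cf.\ \cite[Section~3]{DFHSZ} and \cite[Section~2]{Z19}).

By (R3), $g$ is symmetric and nonnegative. The measure $\varepsilon_y'$ lies on $D^c$ and has mass at most $1$. Hence $h(x,y)\leqslant\dist(x,D^c)^{\alpha-n}$, and $h$ is locally Lipschitz in $x$, uniformly in $y$. By symmetry $h$ is continuous, so $g$ is l.s.c. The bound on $h$ gives
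\begin{equation}\label{local}
E_\alpha(\mu)\leqslant E_g(\mu)+\dist(K,D^c)^{\alpha-n}\mu(K)^2
\end{equation}
for every $\mu\geqslant0$ supported by a compact set $K\subset D$. For $\mu\in\E_\alpha(D)$, (R3) also gives $\int h(x,y)\,d\mu^\pm(x)=E_\alpha(\varepsilon_y',\mu^\pm)=U_\alpha^{(\mu^\pm)'}(y)$. Together with \eqref{proj}, this yields
\begin{equation}\label{EG}
E_g(\nu,\mu)=E_\alpha(\nu,\mu-\mu')=E_\alpha(\nu-\nu',\mu-\mu')\quad\text{for all }\mu,\nu\in\E_\alpha(D).
\end{equation}

Fix nonempty bounded open sets $D_j$ with $\overline{D_j}\subset D_{j+1}$ and $\bigcup_jD_j=D$, and put $Q_j:=\R^n\setminus D_j$. Clearly $\E_\alpha(D)\subset\E_g$. By \eqref{local}, $\mu|_{D_j}\in\E_\alpha(D)$ for every $\mu\in\E_g$.

\section{Minimum $\alpha$-Green and $\alpha$-Riesz energy problems}\label{problems}

Let $F$ be closed in $D$. We consider external fields
\[f=v+U_g^\zeta,\]
where $v:F\to(-\infty,\infty]$ is l.s.c.\ and bounded below, and $\zeta\in\E_g$ is a signed measure. Case~I of \cite{DHSZ} is covered by $\zeta=0$, and Case~II by $v=0$.\footnote{Sums of the two types of field are considered in \cite{Z22}.} For $\mu\in\E_g^+(F,1)$ put
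\[G_{g,f}(\mu):=E_g(\mu)+2\langle f,\mu\rangle=\|\mu\|_g^2+2\langle v,\mu\rangle+2E_g(\zeta,\mu).\]
Adding a constant to $v$ does not affect the minimizers, so we assume $v\geqslant0$.

The \emph{constraint} $\sigma$ is either a positive Radon measure on $D$ or the symbol $\infty$, in which case the condition $\mu\leqslant\sigma$ is void. As in \cite{DHSZ}, we assume throughout that the convex class
\[\E_{g,f}^\sigma(F,1):=\bigl\{\mu\in\E_g^+(F,1):\ \mu\leqslant\sigma,\ G_{g,f}(\mu)<\infty\bigr\}\]
is nonempty.

\begin{problem}\label{green}
Minimize $G_{g,f}$ over $\E_{g,f}^\sigma(F,1)$.
\end{problem}

For the condenser $\mathbf A=(F,D^c)$, let $\mathfrak M^\sigma(\mathbf A,\mathbf 1)$ consist of all $\mu=\mu^+-\mu^-$ such that $\mu^+\leqslant\sigma$ is a probability measure on $F$ and $\mu^-$ is a probability measure on $D^c$. Deny's form of the Riesz energy of a bounded signed measure is
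\[E_\alpha^*(\mu):=c_{n,\alpha}\int|\widehat\mu(t)|^2\,|t|^{-\alpha}\,dt.\]
Here $\widehat\mu$ is the Fourier transform, and $c_{n,\alpha}>0$ is such that $E_\alpha^*(\mu)=E_\alpha(\mu)$ for all bounded $\mu\in\E_\alpha$; see \cite{D} or \cite[Chapter~VI, Section~1]{L}.

\begin{problem}\label{riesz}
Minimize $G_{\alpha,f}(\mu):=E_\alpha^*(\mu)+2\langle f,\mu^+\rangle$ over all $\mu\in\mathfrak M^\sigma(\mathbf A,\mathbf 1)$ with $E_\alpha^*(\mu)<\infty$.\footnote{For such $\mu$ we have $\mu^+\in\E_g$ by Lemma~\ref{dirichlet}, so $\langle f,\mu^+\rangle$ is defined.}
\end{problem}

The results on these problems are stated in Section~\ref{criteria}. The proof of the main one consists of Sections~\ref{aux} and~\ref{proof}. The later sections are supplements: Section~\ref{complete} deduces the perfectness of $g$, Section~\ref{proof2} treats Problem~\ref{riesz}, and Section~\ref{example} shows why that problem has to be posed with $E_\alpha^*$.

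\section{Auxiliary assertions}\label{aux}

\begin{lemma}\label{scalar}
$E_g(\cdot,\cdot)$ is a scalar product on $\E_g$, and $\mu|_{D_j}\to\mu$ strongly for every $\mu\in\E_g$. Moreover, for each $\varphi\in C_c^\infty(D)$ there is $c_\varphi<\infty$ such that
\begin{equation}\label{test}
|\langle\varphi,\mu\rangle|\leqslant c_\varphi\|\mu\|_g\quad\text{for all }\mu\in\E_g.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EG}, $E_g$ is positive semidefinite on $\E_\alpha(D)$. Let $\mu,\nu\in\E_g$. The Cauchy--Schwarz inequality for the restrictions of $|\mu|$ and $|\nu|$ to $D_j$ gives, in the limit, $E_g(|\mu|,|\nu|)<\infty$. So $\E_g$ is a linear space. By dominated convergence, $E_g(\mu)=\lim_jE_g(\mu|_{D_j})\geqslant0$ and $E_g(\mu-\mu|_{D_j})\to0$.

Write $\varphi=U_\alpha^\psi$ as in (R2). If $\mu\in\E_\alpha(D)$, then, since $\varphi=0$ on $D^c$,
\[|\langle\varphi,\mu\rangle|=|\langle\varphi,\mu-\mu'\rangle|=|E_\alpha(\psi,\mu-\mu')|\leqslant\|\psi\|_\alpha\|\mu\|_g.\]
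For general $\mu\in\E_g$, apply this to $\mu|_{D_j}$ and let $j\to\infty$. This proves \eqref{test}, which shows that $\|\mu\|_g=0$ only for $\mu=0$.
\end{proof}

The next lemma is the main step. For $\nu\in\E_g$ put
\[\delta_j(\nu):=\sup\bigl\{|E_g(\nu,\tau)|:\ \tau\in\E_g(D\setminus D_j),\ \|\tau\|_g\leqslant1\bigr\}.\]

\begin{lemma}\label{tail}
For every $\nu\in\E_g$, $\delta_j(\nu)\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
The $\delta_j$ are seminorms not exceeding $\|\cdot\|_g$. By Lemma~\ref{scalar} we may therefore assume $\nu\in\E_\alpha^+(D)$. The positive measures $\nu_j:=\nu^{Q_j}$ are the projections of $\nu$ onto the decreasing subspaces $\E_\alpha(Q_j)$, so
\[\|\nu_i-\nu_j\|_\alpha^2=\|\nu_i\|_\alpha^2-\|\nu_j\|_\alpha^2\quad\text{for }i\leqslant j.\]
Thus they form a Cauchy sequence. By (R1) they converge strongly and vaguely to some $\theta\in\E_\alpha^+$, which is supported by $\bigcap_jQ_j=D^c$.

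Let $\tau\in\E_\alpha(D\setminus D_j)$. By \eqref{proj}, the measure $\tau-\tau'$ is orthogonal to $\theta\in\E_\alpha(D^c)$. It lies in $\E_\alpha(Q_j)$, so it is also orthogonal to $\nu-\nu_j$. Hence \eqref{EG} gives
\[|E_g(\nu,\tau)|=|E_\alpha(\nu,\tau-\tau')|=|E_\alpha(\nu_j-\theta,\tau-\tau')|\leqslant\|\nu_j-\theta\|_\alpha\|\tau\|_g.\]
For general $\tau\in\E_g(D\setminus D_j)$, apply this to $\tau|_{D_k}$ and let $k\to\infty$. We obtain $\delta_j(\nu)\leqslant\|\nu_j-\theta\|_\alpha\to0$.
\end{proof}

\begin{lemma}\label{half}
If $C_g(F)<\infty$, then $C_g(F\setminus D_j)\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
The numbers $w_j:=w_g(F\setminus D_j)$ increase to a limit $w\geqslant w_g(F)>0$. Suppose $w<\infty$, and choose $\tau_j\in\E_g^+(F\setminus D_j,1)$ with $\|\tau_j\|_g^2\to w$. For $i<j$ we have $(\tau_i+\tau_j)/2\in\E_g^+(F\setminus D_i,1)$, so
\[4w_i\leqslant\|\tau_i+\tau_j\|_g^2\leqslant\|\tau_i\|_g^2+\|\tau_j\|_g^2+2\delta_j(\tau_i)\|\tau_j\|_g.\]
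Let $j\to\infty$ and then $i\to\infty$. Lemma~\ref{tail} gives $4w\leqslant2w$, a contradiction.
\end{proof}

In the existence proof, the last lemma is needed only when $\zeta\ne0$.

\begin{lemma}\label{weak}
Let $\mu_k\in\E_g^+$ satisfy $\|\mu_k\|_g\leqslant M$ and converge vaguely in $D$ to $\mu$. Then $\|\mu\|_g\leqslant M$, and $E_g(\nu,\mu_k)\to E_g(\nu,\mu)$ for every $\nu\in\E_g$.
\end{lemma}

\begin{proof}
The first claim holds by lower semicontinuity. For the second we may assume $\nu\in\E_\alpha(D)$, by Lemma~\ref{scalar}. Fix $j$ and $\varphi\in C_c(D)$ with $1_{D_j}\leqslant\varphi\leqslant1$. The measures $\varphi\mu_k$ converge vaguely in $\R^n$ to $\varphi\mu$. Their masses are bounded, and hence so are their Riesz energies, by \eqref{local}. From \eqref{EG} and (R1) we get
\[E_g(\nu,\varphi\mu_k-\varphi\mu)=E_\alpha(\nu-\nu',\varphi\mu_k-\varphi\mu)\to0.\]
The remainders $(1-\varphi)\mu_k$ and $(1-\varphi)\mu$ lie in $\E_g(D\setminus D_j)$, and have norm at most $M$ because $g\geqslant0$. Therefore $\limsup_k|E_g(\nu,\mu_k-\mu)|\leqslant2M\delta_j(\nu)$, and Lemma~\ref{tail} applies.
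\end{proof}

\section{Criteria of solvability}\label{criteria}

\begin{theorem}\label{main}
If $C_g(F)<\infty$, then Problem~{\rm\ref{green}} has a unique solution $\lambda$. The same holds for arbitrary $C_g(F)$ if $\sigma$ is a measure with $\sigma(F)<\infty$.
\end{theorem}

The first assertion is \cite[Theorem~5.2]{DHSZ}, without the one-point condition imposed there for $\alpha<2$. The second contains \cite[Theorem~5.1]{DHSZ}.

In the next theorem $D^c$ is assumed not to be $\alpha$-thin at infinity. We use only the following consequence \cite[Theorem~3.22]{FZ}:
\begin{equation}\label{mass}
\nu'(\R^n)=\nu(D)\quad\text{for every bounded positive measure $\nu$ on $D$}.
\end{equation}

\begin{theorem}\label{condenser}
Assume one of the hypotheses of Theorem~{\rm\ref{main}}, and let $D^c$ be not $\alpha$-thin at infinity.
\begin{itemize}
\item[\rm(a)] The measure $\lambda-\lambda'$ is the unique solution of Problem~{\rm\ref{riesz}}.
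\item[\rm(b)] Suppose that $G_{\alpha,f}$ is not identically $\infty$ on the smaller class $\mathfrak M^\sigma(\mathbf A,\mathbf 1)\cap\E_\alpha$. Then its infimum over that class is still $G_{\alpha,f}(\lambda-\lambda')$, and is attained if and only if $E_\alpha(\lambda)<\infty$.
\end{itemize}
\end{theorem}

In \cite[Theorem~5.4]{DHSZ} the infimum in (b) is asserted to be always attained. That is false, since finite Green energy does not imply finite Riesz energy, as its authors later pointed out with Fuglede \cite{DFHSZ}; see Example~\ref{discs}. The idea of restoring the assertion by weakening the notion of energy is due to Fuglede and Zorii \cite{FZ2}, and was extended to constraints and external fields in \cite{Z19}. In the latter paper the competing measures must be approximable by condenser measures from $\E_\alpha$. Part (a) makes no such requirement.

\section{Proof of Theorem~\ref{main}}\label{proof}

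We have $G_{g,f}(\mu)\geqslant\|\mu\|_g^2-2\|\zeta\|_g\|\mu\|_g$. So the infimum is finite, and a minimizing sequence $\{\mu_k\}$ satisfies $\|\mu_k\|_g\leqslant M$ for some $M<\infty$. After passing to a subsequence, $\mu_k$ converges vaguely in $D$ to a positive measure $\lambda$. This measure is supported by $F$, and $\lambda\leqslant\sigma$, $\lambda(F)\leqslant1$.

Suppose $C_g(F)<\infty$. The definition of capacity, applied to the normalized restriction of $\mu_k$ to $F\setminus D_j$ when this restriction is nonzero, gives
\[\mu_k(F\setminus D_j)^2\leqslant M^2\,C_g(F\setminus D_j).\]
By Lemma~\ref{half}, $m_j:=\sup_k\mu_k(F\setminus D_j)\to0$. If instead $\sigma(F)<\infty$, then $m_j\leqslant\sigma(F\setminus D_j)\to0$ as well. For $\varphi\in C_c(D)$ with $1_{D_j}\leqslant\varphi\leqslant1$ we have
\[\lambda(F)\geqslant\langle\varphi,\lambda\rangle=\lim_k\,\langle\varphi,\mu_k\rangle\geqslant1-m_j.\]
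Hence $\lambda(F)=1$.

The terms $\|\cdot\|_g^2$ and $\langle v,\cdot\rangle$ of $G_{g,f}$ are vaguely l.s.c.\ (extend $v$ by $\infty$ on $D\setminus F$), and $E_g(\zeta,\mu_k)\to E_g(\zeta,\lambda)$ by Lemma~\ref{weak}. Thus $G_{g,f}(\lambda)\leqslant\lim_kG_{g,f}(\mu_k)$, and $\lambda$ is a solution. If $\lambda_1$ is another, then
\[G_{g,f}(\lambda)\leqslant G_{g,f}\Bigl(\frac{\lambda+\lambda_1}2\Bigr)=G_{g,f}(\lambda)-\frac14\|\lambda-\lambda_1\|_g^2,\]
so $\lambda_1=\lambda$ by Lemma~\ref{scalar}.\qed

\section{Strong completeness for the $\alpha$-Green kernel}\label{complete}

The same lemmas give the perfectness theorem \cite[Theorem~4.11]{FZ}, which contains the completeness theorem \cite[Theorem~10.1]{DHSZ}.

\begin{theorem}
Every strong Cauchy sequence $\{\mu_k\}\subset\E_g^+(F)$ converges strongly and vaguely to a measure $\mu\in\E_g^+(F)$.
\end{theorem}

\begin{proof}
By \eqref{test}, $\langle\varphi,\mu_k\rangle$ converges for every $\varphi\in C_c^\infty(D)$. Being positive, the $\mu_k$ therefore converge vaguely to some $\mu\geqslant0$ supported by $F$. By Lemma~\ref{weak}, $\mu\in\E_g$ and
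\[\|\mu_k-\mu\|_g^2=\lim_\ell E_g(\mu_k-\mu,\mu_k-\mu_\ell)\leqslant\|\mu_k-\mu\|_g\,\limsup_\ell\|\mu_k-\mu_\ell\|_g.\]
The last factor tends to $0$ as $k\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{condenser}}\label{proof2}

The case of equality in the following lemma is essentially \cite[Theorem~5.1]{FZ2}.

\begin{lemma}\label{dirichlet}
Let $\nu$ and $\theta$ be bounded positive measures on $D$ and $D^c$, respectively. Then $E_g(\nu)\leqslant E_\alpha^*(\nu-\theta)$, with equality for $\theta=\nu'$.
\end{lemma}

\begin{proof}
We may assume $m:=E_\alpha^*(\nu-\theta)<\infty$. By \eqref{proj} and \eqref{EG}, the Green norm of a measure from $\E_\alpha(D)$ is its distance in $\E_\alpha$ from $\E_\alpha(D^c)$. The analogous statement holds for $D_j$ and its Green kernel $g_j$.

Let $\nu_r,\theta_r$ be the convolutions of $\nu,\theta$ with a smooth probability density supported in $\{|x|\leqslant r\}$. They have bounded integrable densities, so they belong to $\E_\alpha$, and the definition of $E_\alpha^*$ gives $\|\nu_r-\theta_r\|_\alpha^2\leqslant m$. For fixed $j$ and small $r$, the measure $\nu_r-\theta_r$ differs from $\nu_r|_{D_j}$ by an element of $\E_\alpha(Q_j)$. Hence $E_{g_j}(\nu_r|_{D_j})\leqslant m$. Letting $r\to0$, we get $E_{g_j}(\nu|_{D_j})\leqslant m$ by vague lower semicontinuity in $D_j$.

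Put $\rho_i:=\nu|_{D_i}$. For $j>i$ we then have $E_{g_j}(\rho_i)\leqslant m$. By \eqref{local} and \eqref{EG} for $D_j$, it follows that $\rho_i\in\E_\alpha$ and $\|\rho_i-\rho_i^{Q_j}\|_\alpha^2\leqslant m$. As shown in the proof of Lemma~\ref{tail}, $\rho_i^{Q_j}$ converges strongly to an element of $\E_\alpha(D^c)$ as $j\to\infty$. Thus $E_g(\rho_i)\leqslant m$, and $i\to\infty$ gives $E_g(\nu)\leqslant m$.

For the reverse inequality when $\theta=\nu'$, assume $\nu\in\E_g$. By (R3), $\rho_i-\rho_i'\to\nu-\nu'$ in total variation, so the Fourier transforms converge pointwise. Fatou's lemma and \eqref{EG} give $E_\alpha^*(\nu-\nu')\leqslant\lim_iE_g(\rho_i)=E_g(\nu)$.
\end{proof}

We now prove the theorem. By \eqref{mass}, $\lambda-\lambda'\in\mathfrak M^\sigma(\mathbf A,\mathbf 1)$. For every competitor $\mu$ in Problem~\ref{riesz}, Lemma~\ref{dirichlet} yields
\[G_{\alpha,f}(\mu)\geqslant G_{g,f}(\mu^+)\geqslant G_{g,f}(\lambda)=G_{\alpha,f}(\lambda-\lambda').\]
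The competitors form a convex set on which $\mu\mapsto\mu^+$ is affine, and $E_\alpha^*$ is a strictly positive quadratic form. So uniqueness follows as in Section~\ref{proof}. This proves (a).

For (b), the hypothesis provides $\rho\in\E_{g,f}^\sigma(F,1)\cap\E_\alpha$. If $\rho=\lambda$, then $\lambda-\lambda'\in\E_\alpha$ and we are done. Otherwise $\eta:=(\rho-\lambda)^+\ne0$, and we put
\[\lambda_j:=\lambda|_{D_j}+t_j\eta,\qquad t_j:=\lambda(D\setminus D_j)/\eta(D)\to0.\]
Since $\eta\leqslant\rho$, we have $\lambda_j\in\E_\alpha^+(F,1)$ and $\langle v,\eta\rangle<\infty$. For large $j$, also $\lambda_j\leqslant\lambda+\eta=\max(\lambda,\rho)\leqslant\sigma$, so $\lambda_j-\lambda_j'$ belongs to the smaller class. Moreover, $\lambda_j\to\lambda$ strongly in $\E_g$ and $\langle v,\lambda_j\rangle\to\langle v,\lambda\rangle$. Hence
\[G_{\alpha,f}(\lambda_j-\lambda_j')=G_{g,f}(\lambda_j)\to G_{g,f}(\lambda),\]
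and the two infima agree. By (a), the infimum over the smaller class is attained exactly when $\lambda-\lambda'\in\E_\alpha$, that is, when $E_\alpha(\lambda)<\infty$.\qed

\section{An example}\label{example}

The following example shows that the infimum in Theorem~\ref{condenser}(b) need not be attained. The construction is modelled on \cite[Example~10.1]{DFHSZ}.

\begin{exm}\label{discs}
Let $n=3$, $\alpha=2$ and $D=\{x_1>0\}$, so that $D^c$ is not $2$-thin at infinity. For $j\geqslant1$ put $a_j:=8^{-j}$ and $r_j:=4^{-j}$. Let $K_j$ be the closed disc of radius $r_j$ and center $(a_j,0,0)$ in the plane $x_1=a_j$, and let $\nu_j$ be its normalized area measure. Set $F:=\bigcup_jK_j$ and $\nu:=\sum_j2^{-j}\nu_j$.

For $x,y$ in the plane of $K_j$ and $s:=|x-y|$,
\[g(x,y)=s^{-1}-(s^2+4a_j^2)^{-1/2}.\]
This function of $y$ has integral $4\pi a_j$ over the plane, and is at least $1/(2a_j)$ for $s\leqslant a_j$. Every point of $K_j$ lies in a disc of radius $a_j/2$ contained in $K_j$. Since $a_j/r_j^2=2^j$, we get
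\[2^{j-3}\leqslant U_g^{\nu_j}\leqslant2^{j+2}\quad\text{on }K_j.\]
Therefore $\|\nu\|_g\leqslant\sum_j2^{1-j/2}<\infty$ and $U_g^\nu\geqslant1/8$ on $F$. It follows that $\|\nu\|_g\|\mu\|_g\geqslant1/8$ for all $\mu\in\E_g^+(F,1)$, so $C_g(F)<\infty$.

Take $\sigma=\infty$, $v=0$ and $\zeta=-\nu$. Then $G_{g,f}(\mu)=\|\mu-\nu\|_g^2-\|\nu\|_g^2$, and hence $\lambda=\nu$. However,
\[E_2(\lambda)\geqslant\sum_j4^{-j}E_2(\nu_j)\geqslant\sum_j\frac{4^{-j}}{2r_j}=\infty.\]
\end{exm}

\end{document}
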